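\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}

\title{Short Proofs of the Tradeoff Between Memory and Regret\\ in Square-Error Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the prediction of a bounded individual sequence by a deterministic $k$-state machine that competes with the empirical mean. Dar and Feder showed that the best attainable square-error regret is of order $k^{-2/3}$. A short, self-contained proof of their theorem is given, with better constants on both sides. The lower bound follows from one perturbed threshold sequence for each threshold, and one integration. It holds for arbitrary transition functions. The upper bounds follow from one-step inequalities that telescope. For samples in $[0,1]$, regret $R$ requires $\frac{\sqrt3}{32}R^{-3/2}-O(R^{-1})$ states and is attained with $\frac{\sqrt3}{8}R^{-3/2}+O(R^{-1})$ states.
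\end{abstract}

\section{Introduction}

Let $x_1,x_2,\ldots$ be an {\em individual} sequence in $[0,1]$, revealed one sample at a time. A predictor announces $\hat x_t$ before it sees $x_t$ and pays $(x_t-\hat x_t)^2$. Its regret is the amount by which its average loss exceeds that of the best constant in hindsight, the empirical mean. With unlimited memory the regret can be made to vanish on all sequences \cite{MerhavFeder}. The question here is how many states a deterministic, time-invariant machine needs in order to keep it below a given $R$. We denote this number by $k^*(R)$.

Inference with a finite number of states goes back to Cover and Hellman; see the survey \cite{Survey}. Meron and Feder \cite{MeronFeder} treated individual {\em binary} sequences, for which they bounded the regret of deterministic machines between the orders $k^{-4/5}$ and $k^{-2/3}$. The Exponential Decaying Memory (EDM) machine comes from that line of work \cite{MeronThesis}. For {\em continuous} sequences the order was determined by Dar and Feder \cite[Theorems 4--7]{DarFeder}. They proved that the regret of the EDM machine is between $\frac12k^{-2/3}+O(k^{-1})$ and $\frac{17}{4}k^{-2/3}$, and that
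\begin{equation}\label{eq:old}
\tfrac{1}{24}R^{-3/2}-O(R^{-1})\;\le\; k^*(R)\;\le\;\tfrac{2^{3/2}}{12}R^{-3/2}+O(R^{-1}),
\end{equation}
where the upper bound is attained by their Enhanced EDM (E-EDM) machine. We know of no later proof of these results. We show that the regret of the EDM machine is between $k^{-2/3}$ and $2k^{-2/3}$, and that for $0<R\le\frac14$
\begin{equation}\label{eq:new}
\tfrac{\sqrt3}{32}R^{-3/2}-\tfrac34R^{-1}\;\le\; k^*(R)\;\le\;\tfrac{\sqrt3}{8}R^{-3/2}+4R^{-1}.
\end{equation}
Since $\frac{\sqrt3}{32}\approx0.054>\frac1{24}\approx0.042$ and $\frac{\sqrt3}{8}\approx0.217<\frac{2^{3/2}}{12}\approx0.236$, the bounds \eqref{eq:new} imply \eqref{eq:old}.

The lower bound of \cite{DarFeder} first estimates how many states a jump must cross, using a further result on binary sequences, and then counts states segment by segment. We need neither step, and we never order the states. The upper bounds of \cite{DarFeder} reduce the problem to cycles of the machine, whose steps are then paired, reordered, merged, or split at the borders between segments. We examine a single step instead.

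Several ideas are borrowed. Threshold sequences, and the plan of counting the states near each threshold, are taken from \cite{DarFeder}. As we recall it, the binary bound of \cite{MeronFeder} already combines such sequences with the fact that a short cycle has few possible means. Our machine keeps two features of the E-EDM machine: equally spaced transition thresholds, and a density of states near $p$ roughly proportional to $p(1-p)$. Telescoping potentials are the standard tool for gradient and mirror descent \cite{CesaLugosi}, also with rounded iterates \cite{Golovin}, and choosing a prediction that balances the two extreme outcomes is familiar from \cite{Vovk}. The new ingredients are the perturbation in Lemma~\ref{lem:count} and the choice of state values behind Lemma~\ref{lem:step}. None of the cited results is used in the proofs.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:edm} treats the EDM machine and Section~\ref{sec:lower} proves the lower bound; these two sections already give the order $k^{-2/3}$. Section~\ref{sec:rc} builds the machine that attains the upper bound in \eqref{eq:new}, and Section~\ref{sec:summary} concludes.

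\section{Preliminaries}\label{sec:prelim}

\begin{defn}
A $k$-state machine $U$ consists of real values $S_1,\ldots,S_k$, an initial state, and a function $\varphi:\{1,\ldots,k\}\times[0,1]\to\{1,\ldots,k\}$. If it is in state $i$ at time $t$, it predicts $\hat x_t=S_i$ and then moves to state $\varphi(i,x_t)$.
\end{defn}

The machines of \cite{DarFeder} are those in which $\varphi(i,\cdot)$ is described by thresholds. Our lower bound allows any $\varphi$, while the machines in our upper bounds are of the threshold type.

\begin{defn}
Let $\bar x=\frac1n\sum_{t=1}^nx_t$. The regret of $U$ on $x_1^n=(x_1,\ldots,x_n)$ and the maximal regret of $U$ are
\[
R(U,x_1^n)=\frac1n\sum_{t=1}^n\big[(x_t-\hat x_t)^2-(x_t-\bar x)^2\big],\qquad
R_{\max}(U)=\limsup_{n\to\infty}\ \sup_{x_1^n\in[0,1]^n}R(U,x_1^n).
\]
\end{defn}

Thus $k^*(R)$ is the least number of states of a machine with $R_{\max}(U)\le R$. For samples in another bounded interval, an affine change of variables multiplies all regrets by the squared length of the interval. We write $y^+=\max\{y,0\}$.

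For every constant $c$ we have $\frac1n\sum_t(x_t-c)^2=\frac1n\sum_t(x_t-\bar x)^2+(\bar x-c)^2$, and hence
\begin{equation}\label{eq:shift}
R(U,x_1^n)=(\bar x-c)^2+\frac1n\sum_{t=1}^n\big[(x_t-\hat x_t)^2-(x_t-c)^2\big].
\end{equation}

\section{The Exponential Decaying Memory machine}\label{sec:edm}

\begin{defn}
Let $k>8$ and $\eta=k^{-2/3}$. The values of the EDM machine are $k$ equally spaced points of $J=[\sqrt\eta,1-\sqrt\eta]$, including both endpoints. The prediction $\hat x_{t+1}$ is the value nearest to $(1-\eta)\hat x_t+\eta x_t$.
\end{defn}

\begin{thm}\label{thm:edm}
The $k$-state EDM machine satisfies $k^{-2/3}\le R_{\max}\le2k^{-2/3}$.
\end{thm}

\begin{IEEEproof}
All predictions are at least $\sqrt\eta$, so the all-zero sequence has regret at least $\eta$.

For the upper bound, fix $x_1^n$ and let $c$ be the point of $J$ nearest to $\bar x$. Put $y=(1-\eta)\hat x_t+\eta x_t$. Adjacent values are at most $1/k=\eta^{3/2}$ apart, and moving $y$ to the nearest point of $J$ does not increase its distance from $c$. Hence $\abs{\hat x_{t+1}-c}\le\abs{y-c}+\frac12\eta^{3/2}$. The inequality $(u+v)^2\le\frac{u^2}{1-\eta}+\frac{v^2}{\eta}$ now gives
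\[
(\hat x_{t+1}-c)^2\le\frac{(y-c)^2}{1-\eta}+\frac{\eta^2}{4}
=(\hat x_t-c)^2+\frac{\eta}{1-\eta}(x_t-c)^2-\eta(x_t-\hat x_t)^2+\frac{\eta^2}{4}.
\]
Sum over $t$ and divide by $n\eta$. If $V\le\frac14$ is the empirical variance, then $\frac1n\sum_t(x_t-c)^2\le V+\eta$. Since $\eta\le\frac14$, we obtain
\[
R(U,x_1^n)\le\frac{V+\eta}{1-\eta}-V+\frac\eta4+\frac1{n\eta}
=\eta\Big(\frac{1+V}{1-\eta}+\frac14\Big)+\frac1{n\eta}\le2\eta+\frac1{n\eta}.
\]
Let $n\to\infty$.
\end{IEEEproof}

\section{Lower bound on the maximal regret of any $k$-state machine}\label{sec:lower}

Choose a threshold $c$. Feed the machine $c+\ell$ when it predicts below $c$, and $c-\ell$ otherwise. Predictions far from $c$ are then costly. To penalize predictions near $c$ as well, we add to the sample a small amount that peaks when the prediction equals $c$. Over one cycle of the machine the terms $\pm\ell$ sum to a multiple of $\ell$, so they cannot cancel a small total addition. The addition therefore moves the mean away from $c$, which is costly by \eqref{eq:shift}. The machine can avoid both costs only by having many states near $c$.

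Fix $0<\delta<\frac18$. For real $c$ define
\[
h(c)=\big(\min\{c,1-c\}-4\delta\big)^+,\qquad H(c)=\int_0^ch(u)\,du.
\]
The amount added in state $i$ will be
\begin{equation}\label{eq:tent}
e_i(c)=\Big(2\delta-\frac{\abs{H(S_i)-H(c)}}{\delta}\Big)^+\in[0,2\delta].
\end{equation}
Measuring distances through $H$ is what makes the final integration a one-line computation.

\begin{lem}\label{lem:count}
If $R_{\max}(U)<3\delta^2$, then $\sum_{i=1}^ke_i(c)>\frac12h(c)$ for every $c$ with $h(c)>0$.
\end{lem}

\begin{IEEEproof}
Write $h=h(c)$, $e_i=e_i(c)$ and $\ell=h+2\delta$, and suppose that $\sum_ie_i\le h/2$. Whenever the machine is in state $i$, feed it the sample
\[
x=\begin{cases}c+\ell+e_i&\text{if }S_i<c,\\ c-\ell+e_i&\text{if }S_i\ge c.\end{cases}
\]
Then $h\le\abs{x-c}\le h+4\delta=\min\{c,1-c\}$, so $x\in[0,1]$. Also $(c-S_i)(x-c)\ge0$. Therefore
\begin{align}
(x-S_i)^2-(x-c)^2&=2(c-S_i)(x-c)+(S_i-c)^2\nonumber\\
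&\ge2h\abs{S_i-c}+(S_i-c)^2\nonumber\\
&\ge2\abs{H(S_i)-H(c)}\;\ge\;4\delta^2-2\delta e_i.\label{eq:gain}
\end{align}
The second inequality holds because $0\le h(u)\le h(c)+\abs{u-c}$ for all $u$, and the third follows from \eqref{eq:tent}.

Each sample is a function of the current state. So the machine eventually repeats a cycle of $L$ distinct states, and $R(U,x_1^n)$ converges to the regret computed over one period. Let $\bar x$ and $\bar e$ be the averages of the samples and of the $e_i$ over one period. Then
\[
L(\bar x-c)=m\ell+L\bar e\quad\text{for some integer }m.
\]
The states of the cycle are distinct, so $0\le L\bar e\le\sum_ie_i\le\ell/2$. Adding a multiple of $\ell$ to a number in $[0,\ell/2]$ cannot reduce its absolute value, and hence $\abs{\bar x-c}\ge\bar e$. By \eqref{eq:shift} and \eqref{eq:gain},
\[
R_{\max}(U)\ge\bar e^{\,2}+4\delta^2-2\delta\bar e=3\delta^2+(\bar e-\delta)^2\ge3\delta^2,
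\]
a contradiction.
\end{IEEEproof}

\begin{thm}\label{thm:lower}
Every $k$-state machine satisfies
\[
R_{\max}(U)\ge\frac{3}{\big((96k)^{1/3}+8\big)^2}.
\]
Consequently $k^*(R)\ge\frac{\sqrt3}{32}R^{-3/2}-\frac34R^{-1}$ for all $R>0$.
\end{thm}

\begin{IEEEproof}
Suppose that $R_{\max}(U)<3\delta^2$ with $0<\delta<\frac18$. In the variable $u=H(c)$, the function $e_i$ is a triangle of height $2\delta$ and base $4\delta^2$. Hence $\int_0^1e_i(c)h(c)\,dc\le4\delta^3$ for each $i$. Multiply the inequality of Lemma~\ref{lem:count} by $h(c)$ and integrate:
\[
4\delta^3k>\frac12\int_0^1h(c)^2\,dc=\frac{(1-8\delta)^3}{24}.
\]
This says that $(96k)^{1/3}>\delta^{-1}-8$, which is false for $\delta=((96k)^{1/3}+8)^{-1}$. The first claim follows.

If $R_{\max}(U)\le R$, apply the first claim with $\delta=\sqrt{R/3}$ to get $96\delta^3k\ge\big((1-8\delta)^+\big)^3\ge1-24\delta$. This is the second claim.
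\end{IEEEproof}

\section{The Rounded Counter machine}\label{sec:rc}

The EDM machine spaces its values uniformly. We now give a machine that saves states near $0$ and $1$. It stores a running sum of rounded prediction errors and predicts a nondecreasing function of that sum.

\subsection{Designing the machine}

Let $0<R\le\frac14$ and $\delta=\sqrt{R/3}$, so that $\delta<\frac12$. Define
\[
Z(p)=\frac1{2\delta^2}\int_0^p\big(u(1-u)+3\delta\big)\,du\quad(0\le p\le1),\qquad
D=Z(1)=\frac1{12\delta^2}+\frac3{2\delta}.
\]
Let $g$ be the inverse of $Z$ on $[0,D]$, extended by $0$ to the left and by $1$ to the right, and let $G(w)=\int_0^wg$. The function $g$ is continuous and nondecreasing, and at all points other than $0$ and $D$
\begin{equation}\label{eq:slope}
g'\le\frac{2\delta^2}{g(1-g)+3\delta}\le\frac{2\delta}{3}.
\end{equation}

\begin{defn}
The states of the {\em Rounded Counter} (RC) machine are the points $z\in2\delta\mathbb Z$ that can be reached from the initial state $0$ under the following rules.
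\begin{itemize}
\item The value of state $z$ is the number $S=S(z)\in[0,1]$ that equals the average of $g$ over the interval
\[
[a,b]=[\,z-S-\delta,\ z+1-S+\delta\,].
\]
\item On the sample $x$ the machine moves to $z'=z+2\delta j$, where $j$ is the integer for which
\[
S+(2j-1)\delta\le x<S+(2j+1)\delta.
\]
\end{itemize}
\end{defn}

The average in the first rule lies in $[0,1]$, and it is continuous and nonincreasing in $S$. So $S(z)$ exists and is unique. The average is nondecreasing in $z$, and hence so is $S(z)$. The second rule gives
\begin{equation}\label{eq:round}
\abs{(x-S)-(z'-z)}\le\delta,\qquad\text{and therefore}\qquad z'\in[a,b].
\end{equation}

\subsection{Performance evaluation}

\begin{lem}\label{lem:step}
Every transition $z\to z'$ satisfies $G(z')-G(z)\le S(z)(z'-z)+\delta^2$.
\end{lem}

\begin{IEEEproof}
Let $S=S(z)$ and $f(w)=G(w)-Sw$. This function is convex, and the definition of $S$ says exactly that $f(a)=f(b)$. Hence $f(z')\le f(a)$, and it remains to prove that $f(a)\le f(z)+\delta^2$.

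The interval $[a,b]$ has length at most $2$, and $S$ is the average of $g$ over it. By \eqref{eq:slope}, $\abs{g-S}\le\frac43\delta$ on $[a,b]$. Since $p(1-p)$ is $1$-Lipschitz on $[0,1]$, on $[a,b]$ we have
\[
g(1-g)+3\delta\ge S(1-S)+\tfrac53\delta\ge S(1-S)+\delta+\delta^2=(z-a)(b-z).
\]
Using \eqref{eq:slope} again, we see that the function
\[
f(w)+\delta^2\,\frac{(w-a)(b-w)}{(z-a)(b-z)}
\]
has a nonincreasing derivative on $[a,b]$. It is thus concave, and it equals $f(a)$ at both endpoints. Its value at $w=z$, which is $f(z)+\delta^2$, is therefore at least $f(a)$.
\end{IEEEproof}

\begin{thm}\label{thm:rc}
The RC machine has at most $\frac{\sqrt3}{8}R^{-3/2}+4R^{-1}$ states, and its maximal regret is at most $R$.
\end{thm}

\begin{IEEEproof}
We first count the states. A downward move requires $S>0$. Then $g$ does not vanish on all of $[a,b]$, so $b>0$ and $z'\ge a>-1-2\delta$. Likewise an upward move requires $S<1$, so $a<D$ and $z'\le b<D+1+2\delta$. All states thus lie in $(-1-2\delta,\,D+1+2\delta)$, and their number is at most
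\[
\frac{D+2+4\delta}{2\delta}+1=\frac1{24\delta^3}+\frac3{4\delta^2}+\frac1\delta+3
=\frac{\sqrt3}{8}R^{-3/2}+\frac{\frac94+\sqrt{3R}+3R}{R}\le\frac{\sqrt3}{8}R^{-3/2}+\frac4R.
\]

For the regret, let $c\in[0,1]$ and $\Phi(w)=2G(w)-2cw$. Consider a transition $z\to z'$ on the sample $x$, and put $S=S(z)$ and $v=z'-z$. By \eqref{eq:round} and Lemma~\ref{lem:step},
\begin{align*}
(x-S)^2-(x-c)^2&=(x-S-v)^2-(x-c-v)^2+2(c-S)v\\
&\le\delta^2+2cv-2Sv\\
&\le3\delta^2+\Phi(z)-\Phi(z').
\end{align*}
Take $c=\bar x$ and sum over the $n$ steps. The terms in $\Phi$ telescope, and $\abs{\Phi'}\le2$. Hence
\[
R(U,x_1^n)\le3\delta^2+\frac{2(D+2+4\delta)}{n}
\]
for every $x_1^n$. Since $3\delta^2=R$, the theorem follows.
\end{IEEEproof}

Theorems~\ref{thm:lower} and~\ref{thm:rc} together prove \eqref{eq:new}. By Theorem~\ref{thm:edm}, the EDM machine needs at least $R^{-3/2}$ states to guarantee regret $R$, so for small $R$ the RC machine uses less than a quarter as many. In the terminology of \cite{DarFeder}, the RC machine spends $R/3$ on quantization loss and $2R/3$ on spacing loss. The E-EDM machine splits $R$ evenly, and Dar and Feder anticipated that another split could do better.

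\section{Summary and conclusions}\label{sec:summary}

The $k^{-2/3}$ law of Dar and Feder rests on two elementary facts. A machine with small regret must have many states near every threshold, since otherwise a small perturbation of the threshold sequence shifts the mean of a cycle (Lemma~\ref{lem:count}). Conversely, a rounded counter loses at most $R$ per step, up to a term that telescopes (Lemma~\ref{lem:step}).

The upper bound in \eqref{eq:old} was recovered with a different and asymptotically smaller machine, so no analysis of the E-EDM machine itself was needed. The separate results of \cite{DarFeder} on machines with very few states were not considered. The ratio between the leading constants of the upper and lower bounds drops from $2^{5/2}$ to $4$. We do not determine the exact constant.

\end{document}
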